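\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}

\title[Mixing homeomorphisms of the pseudo-arc]{On the pseudo-arc, a mixing homeomorphism can have any entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


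\begin{abstract}
The pseudo-arc is the unique non-degenerate continuum which is arc-like and
hereditarily indecomposable. Boro\'nski, \v Cin\v c and Oprocha answered a
question of Barge by showing that its homeomorphisms take all values of
topological entropy. We prove that all values, including zero, are taken by
topologically mixing homeomorphisms. We also show that every aperiodic
zero-dimensional system embeds in a weakly mixing homeomorphism of the
pseudo-arc whose only additional ergodic measure sits on a fixed point. This
gives the best possible Jewett-Krieger theorem for the pseudo-arc. Finally, we
construct a homeomorphism for which the whole pseudo-arc is a scrambled set.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}\label{S:intro}

In this paper a \emph{system} $(X,T)$ consists of a nonempty compact metric
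space $X$ and a homeomorphism $T\colon X\to X$. Its topological entropy is
written $h(T)$, and all measures are Borel probability measures. The system is
\emph{aperiodic} if it has no periodic point. It is \emph{transitive} (resp.
\emph{mixing}) if, for all nonempty open sets $U,V$, the set $T^n(U)$ meets $V$
for some $n\ge1$ (resp. for all large $n$). It is \emph{weakly mixing} if
$T\times T$ is transitive.

\begin{definition}
A \emph{continuum} is a nonempty compact connected metric space. It is
\emph{arc-like} if, for every $\eps>0$, it admits a continuous map to $\R$
whose fibers have diameter less than $\eps$. It is \emph{hereditarily
indecomposable} if any two subcontinua which intersect are nested. By a theorem
of Bing~\cite{Bi2}, there is up to homeomorphism exactly one non-degenerate
continuum with both properties. It is called the \emph{pseudo-arc}.
\end{definition}

For continuous maps of a graph, recurrence and entropy are linked by Blokh's
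classification of $\omega$-limit sets, for which we refer to Ruette and
Snoha~\cite{RS}. An infinite $\omega$-limit set may lie in cycles of subgraphs
of unbounded periods, in which case it is a solenoid. Otherwise it lies in a
smallest such cycle, and either this cycle is modeled on an irrational rotation
or the entropy is positive. In particular, a transitive graph map with a
periodic point has positive entropy.

Every homeomorphism of an arc-like continuum has a fixed point~\cite{Ha}. So
one may expect transitivity to force entropy on the pseudo-arc too, and the
classical examples point this way. The transitive homeomorphism of
Kennedy~\cite{Ke} has the tent map as a factor. That of Minc and
Transue~\cite{MT} is the natural extension of an interval map. Mouron~\cite{Mo}
proved that a homeomorphism of the pseudo-arc of the latter kind has entropy $0$
or $\infty$, so the entropy is infinite whenever it is transitive. Those of
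entropy zero are studied in~\cite{Ci}.

Barge asked in 1989 whether every positive number is the entropy of a
homeomorphism of the pseudo-arc (see~\cite{Le2,BCO}). The answer is the result
closest to ours.

\begin{theorem}[Boro\'nski, \v Cin\v c, Oprocha~\cite{BCO}]\label{theo:BCO}
For every $h_0\in[0,\infty]$ there is a homeomorphism of the pseudo-arc with
entropy $h_0$.
\end{theorem}

This leaves the problem of which entropies are compatible with transitivity or
with mixing. As far as we know, no transitive homeomorphism of the pseudo-arc
was known to have finite entropy, whether zero or positive. Our main result
solves this problem.

\begin{theorem}\label{theo:mixing}
Let $(K,T)$ be an aperiodic zero-dimensional system. There is a mixing
homeomorphism $H$ of the pseudo-arc which has exactly one periodic point, has a
subsystem conjugate to $(K,T)$, and satisfies $h(H)=h(T)$. In particular, every
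$h_0\in[0,\infty]$ is the entropy of a mixing homeomorphism of the pseudo-arc.
\end{theorem}

The proof does not use Theorem~\ref{theo:BCO}. To our knowledge the examples
of~\cite{BCO} also have only one periodic point, so we claim no novelty for that
feature alone. What is new is mixing, together with the freedom in the choice
of $(K,T)$.

With weak mixing in place of mixing, we can prescribe all invariant measures.

\begin{theorem}\label{theo:measures}
Let $(K,T)$ be an aperiodic zero-dimensional system. There is a weakly mixing
homeomorphism $H$ of the pseudo-arc, with a fixed point $o$ and a subsystem $K'$
conjugate to $(K,T)$, such that every $H$-invariant measure is carried by
$K'\cup\{o\}$.
\end{theorem}

The Jewett-Krieger theorem~\cite{Je,Kr1} says that every ergodic automorphism of
a non-atomic standard probability space is isomorphic to a minimal, uniquely
ergodic homeomorphism of the Cantor set. Applying Theorem~\ref{theo:measures} to
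this model, we get the following.

\begin{corollary}\label{C:JK}
Every ergodic automorphism of a non-atomic standard probability space is
isomorphic to $(H,\mu)$, where $H$ is a weakly mixing homeomorphism of the
pseudo-arc whose only ergodic measures are $\mu$ and the Dirac measure at a
fixed point.
\end{corollary}

The second measure cannot be removed, by the fixed point property. Results which
lift Cantor dynamics to other continua, such as the Lelek fan, can be found
in~\cite{CDV}.

A pair of points $(x,y)$ is \emph{scrambled} if the sequence $d(T^nx,T^ny)$ has
lower limit zero and positive upper limit. On a graph, one such pair yields a
Cantor set all of whose pairs of distinct points are scrambled~\cite{RS}. Huang
and Ye~\cite{HY} found continua in which all pairs of distinct points are
scrambled; see also~\cite{FHLO}. The pseudo-arc is another one.

\begin{theorem}\label{theo:scrambled}
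The pseudo-arc admits a weakly mixing, uniquely ergodic homeomorphism for which
every pair of distinct points is scrambled.
\end{theorem}

\smallskip

Our construction resembles the treatment of solenoids in~\cite{RS}. There one passes
to a cycle whose period exceeds the number of branching points, so that some
piece of the cycle is an arc and the problem reduces to the interval. We too
make a reduction to an arc by means of a long cycle. Our space is the cone over $K$, which has one branching point,
of infinite order. A long cycle cuts each orbit into blocks, so long that at
any moment at most two of them matter. By going round the cycle many times, we
then thread the whole cone onto one arc, while almost respecting the dynamics
(Proposition~\ref{P:thread}). Since $K$ need not contain any cycle of clopen
sets, we imitate the cycle by a slow irrational rotation, which is the other
case without periodic points in the classification above.

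Several ingredients are not ours. The device of spiraling through the legs
of a star goes back to the periodic homeomorphisms of Lewis~\cite{Le1}, and
cones over odometers appear in~\cite{BCO}. The approximation scheme is in the
spirit of Anosov and Katok~\cite{AK}, and Bing~\cite{Bi2} first obtained the
pseudo-arc by a category argument. Orbits which fade slowly to a fixed point
were used by Katznelson and Weiss~\cite{KW}, and the passage from rigidity to
scrambled pairs is as in~\cite{HY,FHLO}.

We do not treat systems $(K,T)$ with periodic points, and we do not know whether
$H$ can be made mixing in Theorem~\ref{theo:measures}.

\medskip

Section~\ref{S:prelim} collects the tools, and Section~\ref{S:thread} contains
the main construction. Theorems~\ref{theo:measures} and~\ref{theo:mixing} are
proved in Section~\ref{S:main}, and Theorem~\ref{theo:scrambled} in
Section~\ref{S:scrambled}.

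%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries on cones and invariant continua}\label{S:prelim}

In Sections~\ref{S:prelim} and~\ref{S:thread}, $(K,T)$ is an aperiodic
zero-dimensional system. The homeomorphism of an auxiliary system is also
denoted by $T$.

\subsection{The cone over $K$}

We regard $K$ as a subset of $[0,1]\times\{1\}\subseteq\R^2$, use the maximum
norm, and write $\chi(x)$ for the first coordinate of $x\in K$. The \emph{cone}
over $K$ is
$$
C:=\{sx\mid s\in[0,1],\ x\in K\},
$$
and the segment from $0$ to $x\in K$ is a \emph{leg}. The formula
$T(sx):=sT(x)$ extends $T$ to a homeomorphism of $C$.

\begin{lemma}\label{lem:legs}
Let $A$ be a subcontinuum of $C$. If $0\notin A$, then $A$ lies in one leg. If
$0\in A$, then $A$ meets every leg in a segment starting at $0$.
\end{lemma}

\begin{proof}
The map $sx\mapsto x$ is continuous on $C\setminus\{0\}$ and $K$ is totally
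disconnected, which gives the first claim. Suppose that $0\in A$, $sx\in A$ and
$s'x\notin A$, where $0<s'<s$. Choose a clopen neighborhood $U$ of $x$ in $K$
such that $s'U$ misses $A$. Then $A\cap\{ry\mid r>s',\ y\in U\}$ is a nonempty
proper clopen subset of $A$, which is impossible.
\end{proof}

\begin{definition}
Let $(Y,T)$ be a system and $\delta>0$. A continuous map $\beta\colon Y\to C$ is
\emph{$\delta$-equivariant} if $\|\beta(Ty)-T\beta(y)\|<\delta$ for all $y\in Y$.
A \emph{$\delta$-fold} is a $\delta$-equivariant map $b\colon C\to C$ which
fixes $0$ and every point of $K$.
\end{definition}

By Lemma~\ref{lem:legs}, every $\delta$-fold is onto. If $\beta$ is
$\delta$-equivariant, so is $s\beta$ for $s\in[0,1]$. We will describe a
$\delta$-fold by a homotopy $(b_r)_{0\le r\le r_0}$ of $\delta$-equivariant maps
$K\to C$, from the zero map to the inclusion. The corresponding fold is
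$b(sx):=b_{sr_0}(x)$.

\subsection{Markers and clocks}

The first lemma is Krieger's marker lemma~\cite{Kr2}.

\begin{lemma}\label{lem:marker}
For every $M\ge1$ there is a clopen set $B\subseteq K$ such that every orbit
visits $B$ along a bi-infinite sequence of times whose consecutive differences
lie between $M$ and $2M-1$.
\end{lemma}

\begin{proof}
Cover $K$ by clopen sets $U_1,\dots,U_k$ such that $U_i\cap T^tU_i=\emptyset$
for $0<|t|<M$. Put $B_0:=\emptyset$,
$B_i:=B_{i-1}\cup\bigl(U_i\setminus\bigcup_{|t|<M}T^tB_{i-1}\bigr)$ and
$B:=B_k$. Two visits to $B$ are at least $M$ apart, and
$\bigcup_{|t|<M}T^tB=K$.
\end{proof}

It provides a clock running at almost any prescribed speed.

\begin{lemma}\label{lem:clock}
For $\alpha\in\R$ and $\eta>0$ there are locally constant functions
$u,a\colon K\to\R$ such that $|a(x)-\alpha|<\eta$ and
$u(Tx)-u(x)-a(x)\in2\Z$ for all $x\in K$.
\end{lemma}

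\begin{proof}
Take $B$ from Lemma~\ref{lem:marker} with $M>1/\eta$. For each $\ell\ge M$
choose $a_\ell$ with $\ell a_\ell\in2\Z$ and $|a_\ell-\alpha|\le1/\ell$. Every
$x$ is uniquely of the form $T^jy$, where $y\in B$ has first return time $\ell$
and $0\le j<\ell$. Put $a(x):=a_\ell$ and $u(x):=ja_\ell$.
\end{proof}

\subsection{Invariant continua of a shift}

Let $Q:=\prod_{i\ge1}[0,1]$ and $\Omega:=Q^{\Z}$, with the metric
$$
d(z,z'):=\sup_{t\in\Z,\ i\ge1}2^{-|t|-i}\,|z_{t,i}-z'_{t,i}|.
$$
Let $\sigma$ be the shift of $\Omega$ and let $o$ be the point with all
coordinates zero. We write $\JJ$ for the set of subcontinua $X\subseteq\Omega$
with $\sigma(X)=X$. It is compact in the Hausdorff metric $d_H$.

For a system $(Y,T)$ and a continuous map $\ph\colon Y\to Q$, put
$\widehat\ph(y):=(\ph(T^ty))_{t\in\Z}$. Then
$\widehat\ph\circ T=\sigma\circ\widehat\ph$. When $Y=C$, we set
$$
X_\ph:=\widehat\ph(C)\in\JJ.
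$$
We call $\ph$ \emph{finite} if it is continuous and all but finitely many of its
coordinates vanish identically. A coordinate $i$ which vanishes identically and
satisfies $2^{-i}<\eps$ is \emph{$\eps$-spare}. Putting arbitrary continuous
functions with values in $[0,1]$ in finitely many $\eps$-spare coordinates
changes $\widehat\ph$ by less than $\eps$.

\begin{lemma}\label{lem:stable}
Let $\ph\colon C\to Q$ be continuous and $\eps>0$. There is $\delta\in(0,\eps)$
such that:
\begin{enumerate}
\item $\|c-c'\|<\delta$ implies $d(\widehat\ph(c),\widehat\ph(c'))<\eps$;
\item for every $\delta$-equivariant map $\beta\colon Y\to C$ and every $y\in Y$,
$$
d\bigl(\widehat{\ph\circ\beta}(y),\widehat\ph(\beta(y))\bigr)<\eps.
$$
\end{enumerate}
In particular, $d_H(X_{\ph\circ b},X_\ph)\le\eps$ for every $\delta$-fold $b$.
\end{lemma}

\begin{proof}
Item (i) is uniform continuity. For (ii), only the times $t$ with
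$2^{-|t|}\ge\eps$ matter. Since $T$ and $T^{-1}$ are uniformly continuous on $C$,
for these finitely many $t$ the distance between $\beta(T^ty)$ and $T^t\beta(y)$
tends to $0$ with $\delta$, uniformly in $\beta$ and $y$. The last claim holds
because $b$ is onto.
\end{proof}

For $\eps>0$ and a nonempty closed set $\Lambda\subseteq\Omega$ we define three
subsets of $\JJ$. Each of them increases with $\eps$.
\begin{itemize}
\item $X\in\UU_\eps$ if $X$ has a continuous map to $\R$ with fibers of diameter
less than $\eps$ and, of any two intersecting subcontinua of $X$, one lies in
the open $\eps$-neighborhood of the other.
\item $X\in\WW_\eps$ if for all $z_1,\dots,z_4\in X$ there are $m\ge1$ and
$y,y'\in X$ such that $y,\sigma^my,y',\sigma^my'$ are at distance less than
$\eps$ from $z_1,z_2,z_3,z_4$ respectively.
\item $X\in\MM_\eps(\Lambda)$ if there is $M\ge1$ such that
$\frac1M\sum_{t=0}^{M-1}\dist(\sigma^tz,\Lambda)<\eps$ for all $z\in X$.
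\end{itemize}

\begin{lemma}\label{lem:open}
These sets are open in $\JJ$. Moreover:
\begin{enumerate}
\item if $X$ is non-degenerate and lies in every $\UU_\eps$, then $X$ is a
pseudo-arc;
\item if $X$ lies in every $\WW_\eps$, then $\sigma|_X$ is weakly mixing;
\item if $X$ lies in every $\MM_\eps(\Lambda)$, then every invariant measure of
$\sigma|_X$ is carried by $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_n\to X$ in $\JJ$. Suppose that $X\in\UU_\eps$, and extend its map to $\R$
continuously to $\Omega$. If infinitely many $X_n$ contained two points with
the same image and at distance at least $\eps$, so would $X$. If infinitely many
$X_n$ contained two intersecting subcontinua, each with a point at distance at
least $\eps$ from the other, then a limit of such pairs would be such a pair in
$X$. So $X_n\in\UU_\eps$ for large $n$.

Suppose that $X\in\WW_\eps$. If infinitely many $X_n$ had a quadruple violating
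the condition, a subsequence of these quadruples would converge to a quadruple
in $X$. Approximating the points $y,y'$ which serve for the limit by points of
$X_n$, we would get a contradiction. The set $\MM_\eps(\Lambda)$ is open because
the maximum of a continuous function over $X$ is continuous in $X$.

Items (i) and (ii) follow from the definitions. In (iii), the integral of
$\dist(\cdot,\Lambda)$ against an invariant measure is less than every $\eps$.
\end{proof}

Finally we recall the existence of crooked maps (see~\cite{Bi1,LM}): for every
$\eta>0$ there is a continuous map $\xi\colon[0,1]\to[0,1]$, with $\xi(0)=0$ and
$\xi(1)=1$, such that for all $s<s'$ there are $s\le r\le r'\le s'$ with
$|\xi(r)-\xi(s')|<\eta$ and $|\xi(r')-\xi(s)|<\eta$. We use it in the following
form.

\begin{lemma}\label{lem:crooked}
If $I,I'\subseteq[0,1]$ are intersecting closed intervals, then one of the sets
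$\xi(I),\xi(I')$ lies in the open $\eta$-neighborhood of the other.
\end{lemma}

\begin{proof}
Otherwise there are $s\in I$ and $s'\in I'$ with $\dist(\xi(s),\xi(I'))\ge\eta$
and $\dist(\xi(s'),\xi(I))\ge\eta$, say with $s<s'$. Take $r,r'$ as above. Then
$r\notin I$, so $r\in I'$. Hence $r'\in I'$, contrary to the choice of $s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A long cycle threads the cone onto an arc}\label{S:thread}

The aim of this section is to find a fold which almost factors through an
interval.

\begin{proposition}\label{P:thread}
For every $\delta>0$ there are a $\delta$-fold $b$ and continuous maps
$\theta\colon C\to[0,\infty)$ and $\gamma\colon[0,\infty)\to C$ such that
$\theta(0)=0$ and $\|b(c)-\gamma(\theta(c))\|<\delta$ for all $c\in C$.
\end{proposition}

We first prove a discrete version, in which all points of $K$ walk along the same
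sequence $W$ at nearly the same pace.

\begin{lemma}\label{lem:walk}
For every $\delta>0$ there are a sequence $W\colon\Z\to C$ and constants
$\lambda,D>0$ with the following property. For arbitrarily large $N$ there are
$\delta$-equivariant maps $\beta_0,\dots,\beta_N\colon K\to C$ and locally
constant functions $P_0,\dots,P_N\colon K\to\Z$ such that, for all $x$ and $k$,
\begin{enumerate}
\item $\beta_N(x)=x$;
\item $\|\beta_k(x)-W(P_k(x))\|<\delta/4$;
\item $|P_k(x)-\lambda k|\le D$, and $|P_{k+1}(x)-P_k(x)|\le1$ if $k<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: blocks and phases.}
Fix an integer $L>2/\delta$ and an irrational number $\alpha$ with
$0<\alpha<1/(4L+2)$. Put $\ell:=\lceil2/\alpha\rceil+1$ and $R:=2\ell$. Choose
$\kappa>0$ such that $\dist(t\alpha,\Z)>3\kappa$ for $1\le t\le2R$. Let $u,a$ be
given by Lemma~\ref{lem:clock} with $\eta:=\min(\kappa/R,\alpha/2)$. Define
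$u_t(x)$ for $t\in\Z$ by
$$
u_0(x):=u(x),\qquad u_{t+1}(x)-u_t(x)=a(T^tx).
$$
Then
\begin{equation}\label{eq:drift}
|u_t(x)-u(x)-t\alpha|\le\kappa\qquad\text{for }|t|\le R,
\end{equation}
and $u_t(Tx)-u_{t+1}(x)$ is an even integer which does not depend on $t$.

For $r\ge0$ let $\nu_t(x,r):=\lfloor u_t(x)+r\rfloor$. The level sets of
$t\mapsto\nu_t(x,r)$ are intervals of $\Z$, which we call the \emph{blocks} of
$(x,r)$. A block is \emph{even} or \emph{odd} according to the value of $\nu_t$
on it. Since $\alpha/2<a<2\alpha$, each block has more than $2L$ and at most
$\ell$ elements, and consecutive blocks have opposite parities. The blocks of
$(Tx,r)$ are those of $(x,r)$ shifted by one, with the same parities.

Define the \emph{phase} by $p(x,r):=\sum_{|t|\le R}\nu_t(x,r)$. We claim that:
\begin{itemize}
\item[(a)] the integer $p(x,r)$ determines the vector $(\nu_t(x,r))_{|t|\le R}$;
\item[(b)] $p(x,r+\kappa)-p(x,r)\in\{0,1\}$;
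\item[(c)] $p(x,r)-(2R+1)r$ is bounded, uniformly in $x$ and $r$.
\end{itemize}
The vectors $(\lfloor y+t\alpha\rfloor)_{|t|\le R}$, $y\in\R$, are totally
ordered coordinatewise, so each is determined by its sum. For (a) it is thus
enough to see that our vector is one of them. Let $y_0:=u(x)+r$. If
$\dist(y_0+t\alpha,\Z)>\kappa$ for all $|t|\le R$, then $y=y_0$ works by
\eqref{eq:drift}. Otherwise this distance is at most $\kappa$ for one index
$t_*$ and exceeds $2\kappa$ for all the others. Then
$y:=u_{t_*}(x)+r-t_*\alpha$ works, because $|y-y_0|\le\kappa$. Next, by
\eqref{eq:drift}, the numbers $u_t(x)$, $|t|\le R$, are more than $\kappa$ apart
modulo $1$, which gives (b). Property (c) is clear.

\smallskip
\emph{Step 2: filling the blocks.}
Choose points $x_0,\dots,x_{n-1}\in K$, with $n$ even and repetitions allowed,
and a locally constant map $e\colon K\to E:=\{0,\dots,n-1\}$ such that
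\begin{equation}\label{eq:shadow}
\|T^jx-T^jx_{e(x)}\|<\delta/4\qquad\text{for all }x\in K\text{ and }0\le j\le\ell.
\end{equation}

Suppose that each block of $(x,r)$ has been given a label in $E$. If $t$ lies in
a block with first element $t'$ and label $i$, put $y_t:=T^{t-t'}x_i$. Call $t$
a \emph{break} if $\|Ty_{t-1}-y_t\|\ge\delta/2$. Only the first element of a
block can be a break. Put
$$
c_t:=\min\Bigl(1,\tfrac1L\dist(t,\{\text{breaks}\})\Bigr)\,y_t\in C,
$$
the distance to the empty set being infinite. Then
\begin{equation}\label{eq:pseudo}
\|Tc_t-c_{t+1}\|<\delta\qquad\text{for all }t.
\end{equation}
Indeed, if $t+1$ is a break, then $c_{t+1}=0$ and $\|c_t\|\le1/L$. If it is not,
the left side is at most $1/L+\delta/2$.

The \emph{true label} of a block with first element $t'$ is $e(T^{t'}x)$. Given
two maps $g^0,g^1\colon E\to E$, write $g=(g^0,g^1)$. Label the even blocks by
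$g^0$ of their true labels and the odd blocks by $g^1$ of their true labels, and
put $\beta_{r,g}(x):=c_0$. This map is locally constant. Since
$\beta_{r,g}(Tx)=c_1$, it is $\delta$-equivariant by \eqref{eq:pseudo}. If
$g^0$ and $g^1$ are the identity, then \eqref{eq:shadow} shows that there are no
breaks and that
\begin{equation}\label{eq:true}
\|\beta_{r,g}(x)-x\|<\delta/4.
\end{equation}

Let $I$ be the block containing $0$. Let $I'$ be the block before $I$ if the
first element of $I$ is greater than $-L$, and the block after $I$ otherwise.
As blocks have more than $2L$ elements, the only possible break at distance less
than $L$ from $0$ is at the junction of $I$ and $I'$. Hence $c_0$ depends only
on the positions and the labels of $I$ and $I'$. By (a) and the choice of $R$,
their positions and parities are determined by the phase. Let $e^0(x,r)$ and
$e^1(x,r)$ be the true labels of the even one and of the odd one respectively.
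We have shown that there is a function $w\colon\Z\times E^2\to C$ such that
\begin{equation}\label{eq:w}
\beta_{r,g}(x)=w\bigl(p(x,r),(g^0(e^0(x,r)),\,g^1(e^1(x,r)))\bigr)
\end{equation}
for all $x$, $r$ and $g$.

\smallskip
\emph{Step 3: the sequence $W$.}
Enumerate $E^2$ by going back and forth along its rows: for $i,j\in E$, let
$$
v(in+j):=\begin{cases}(i,j)&\text{if $i$ is even},\\
(i,n-1-j)&\text{if $i$ is odd}.\end{cases}
$$
Thus $v(0)=(0,0)$ and $v(n^2-1)=(n-1,0)$. Put $A:=2n^2$, and let
$V(0),\dots,V(A-1)$ be the palindrome formed by $v$ followed by its reverse.
Define
$$
W(pA+i):=w(p,V(i))\qquad\text{for }p\in\Z,\ 0\le i<A.
$$

\smallskip
\emph{Step 4: the walk.}
Fix a large integer $J$. For $k=mA+i$, with $0\le m<J$ and $0\le i<A$, let
$\beta_k:=\beta_{m\kappa,g}$, where $g^0$ and $g^1$ are the constant maps whose
values form the pair $V(i)$. Writing $p=p(x,m\kappa)$, put
$$
P_k(x):=\begin{cases}
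pA+i&\text{if $i<n^2$ or $p(x,(m+1)\kappa)=p+1$},\\
pA+A-1-i&\text{otherwise.}
\end{cases}
$$
Then $\beta_k(x)=W(P_k(x))$, by \eqref{eq:w} and because $V$ is a palindrome.
During round $m$ the position starts at $pA$ and moves by steps of size at most
$1$. By (b), it ends at distance at most $1$ from $p(x,(m+1)\kappa)A$, where the
next round starts.

In the last round we keep $r:=J\kappa$ fixed and steer the labels to their true
values. We use the following $n^2+n$ pairs $g$, described by their action on
$(e^0,e^1)\in E^2$. First, as $(i,j)$ runs through $v(0),\dots,v(n^2-1)$, we take
$$
(e^0,e^1)\mapsto(\min(i,e^0),\,j).
$$
Then, for $j=0,\dots,n-1$, we take
$$
(e^0,e^1)\mapsto(e^0,\,\min(j,e^1)).
$$
For fixed $(e^0,e^1)$, the first list follows $v$ until the end of row $e^0$,
then runs back and forth in this row, and ends at $(e^0,0)$. The second list
moves along the row from $(e^0,0)$ to $(e^0,e^1)$. So the images start at
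$v(0)$, and two consecutive images are equal or adjacent in the enumeration $v$.

For $JA\le k<N:=JA+n^2+n$, let $\beta_k:=\beta_{r,g}$, where $g$ runs through
these pairs in order, and put
$$
P_k(x):=p(x,r)A+v^{-1}\bigl(g^0(e^0(x,r)),\,g^1(e^1(x,r))\bigr).
$$
Again $\beta_k(x)=W(P_k(x))$ by \eqref{eq:w}, and the steps have size at most
$1$. The last pair $g$ consists of identity maps. So, by \eqref{eq:true}, we may
finish with $\beta_N(x):=x$ and $P_N:=P_{N-1}$.

It remains to check the first bound in (iii). During round $m$, for
$0\le m\le J$, the index $k$ is within $A$ of $mA$ and $P_k(x)$ is within $A$ of
$p(x,m\kappa)A$. By (c), the bound holds with $\lambda:=(2R+1)\kappa$ and a
constant $D$ which does not depend on $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:thread}]
Apply Lemma~\ref{lem:walk} with $N$ so large that $(3D+2)/(\lambda N)<\delta/2$.
We go out and back along $\beta_1(x),\beta_2(x),\dots$, a little further each
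time. Precisely, let $b$ be the $\delta$-fold given by the homotopy
$$
b_r(x):=\frac kN\,\bigl(1-2|r-k|\bigr)\,\beta_k(x),
\qquad r\in[0,N],\ k\in\Z,\ |r-k|\le\tfrac12 .
$$
It starts at the zero map and ends at the inclusion.

For $j\in\Z$ let $s_j$ be the point of $[0,1]$ closest to $j/(\lambda N)$. Define
a continuous map $\gamma_0\colon\R\to C$ by
$$
\gamma_0(r):=s_j\,\bigl(1-2|r-j|\bigr)\,W(j),\qquad |r-j|\le\tfrac12 .
$$
Define $\theta_0\colon K\times[0,N]\to\R$ by $\theta_0(x,k):=P_k(x)$, by
$$
\theta_0(x,k+\tfrac12):=\begin{cases}
\frac12(P_k(x)+P_{k+1}(x))&\text{if }P_{k+1}(x)\ne P_k(x),\\
P_k(x)+\frac12&\text{otherwise,}\end{cases}
$$
and by linear interpolation in the second variable. This function is continuous,
and $|\theta_0(x,r)-P_k(x)|=|r-k|$ whenever $|r-k|\le\frac12$. Since
$|s_{P_k(x)}-k/N|\le D/(\lambda N)$, we obtain
$$
\|b_r(x)-\gamma_0(\theta_0(x,r))\|<\frac\delta4+\frac D{\lambda N}.
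$$

Finally, $\theta_0(x,0)\le D$ for all $x$, and
$\|\gamma_0\|\le(D+1)/(\lambda N)$ on $(-\infty,D]$. Put
$$
\theta(sx):=\max\bigl(\theta_0(x,sN)-D,\,0\bigr),\qquad
\gamma(r):=\gamma_0(r+D).
$$
Then $\theta$ is well defined and continuous on $C$, and $\theta(0)=0$. The
truncation adds at most $2(D+1)/(\lambda N)$ to the error, which therefore stays
below $\delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{On the pseudo-arc, mixing allows every entropy}\label{S:main}

Let $(K,T)$ be an aperiodic zero-dimensional system. A \emph{marking} of $K$ is
an injective finite map $\iota\colon K\to Q\setminus\{0\}$. An example is
$x\mapsto(\chi(x),1,0,0,\dots)$. Given a marking, let $\FF(K,\iota)$ be the set
of finite maps $\ph\colon C\to Q$ with $\ph(0)=0$ and $\ph|_K=\iota$. It contains
the map $sx\mapsto s\iota(x)$. If $\ph$ belongs to it and $b$ is a
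$\delta$-fold, then $\ph\circ b$ belongs to it as well. Let
$$
\XX(K,\iota):=\overline{\{X_\ph\mid\ph\in\FF(K,\iota)\}}\subseteq\JJ .
$$
This is a nonempty compact metric space. Each of its elements contains the set
$\Lambda:=\widehat\iota(K)\cup\{o\}$ and so is non-degenerate. The subsystem
$\widehat\iota(K)$ is conjugate to $(K,T)$.

We show that the open sets of Lemma~\ref{lem:open} are dense in $\XX(K,\iota)$.

\begin{lemma}\label{lem:denseU}
Let $\ph\in\FF(K,\iota)$ and $\eps>0$. There is $\psi\in\FF(K,\iota)$ such that
$d_H(X_\psi,X_\ph)\le2\eps$ and $X_\psi\in\UU_{7\eps}$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:stable} and $b,\theta,\gamma$ from
Proposition~\ref{P:thread}. Put $\Gamma:=\widehat\ph\circ\gamma$. Choose
$\eta'>0$ such that $d(\Gamma(r),\Gamma(r'))<\eps$ whenever $r,r'\in\theta(C)$
and $|r-r'|<\eta'$. Choose $\eta>0$ such that $|s-s'|<\eta$ implies
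$|\theta(sx)-\theta(s'x)|<\eta'$ for all $x\in K$. Let $\xi$ be the crooked map
of Lemma~\ref{lem:crooked} for this $\eta$, and put $\Xi(sx):=\xi(s)x$. The map
$\Xi\colon C\to C$ is onto, commutes with $T$, and fixes $0$ and the points of
$K$.

Obtain $\psi$ from $\ph\circ b\circ\Xi$ by putting the functions
$$
sx\mapsto s(1-s),\qquad sx\mapsto s^2(1-s),\qquad sx\mapsto s(1-s)\chi(x)
$$
in three $\eps$-spare coordinates. Then $\psi\in\FF(K,\iota)$. The new
coordinates vanish exactly on $K\cup\{0\}$, where $\psi$ is injective, and
elsewhere they determine $s$ and $x$. So $\widehat\psi\colon C\to X_\psi$ is a
homeomorphism. By Lemma~\ref{lem:stable}(ii),
$d(\widehat\psi(c),\widehat\ph(b(\Xi(c))))<2\eps$ for all $c$. As $b\circ\Xi$ is
onto, $d_H(X_\psi,X_\ph)\le2\eps$. With $\Theta:=\theta\circ\Xi$,
Lemma~\ref{lem:stable}(i) also gives
\begin{equation}\label{eq:near}
d\bigl(\widehat\psi(c),\Gamma(\Theta(c))\bigr)<3\eps\qquad\text{for all }c\in C.
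\end{equation}
Hence the fibers of $\Theta\circ\widehat\psi^{-1}$ have diameter at most $6\eps$.

Let $A_1,A_2$ be intersecting subcontinua of $C$. We claim that one of the
intervals $\Theta(A_1),\Theta(A_2)$ lies in the open $\eta'$-neighborhood of the
other. If both continua contain $0$, then both intervals start at $0$ and so are
nested. If neither does, they lie in the same leg by Lemma~\ref{lem:legs}, and
the claim follows from Lemma~\ref{lem:crooked}.

Suppose that $0\in A_1$ and $0\notin A_2$. Then $A_2$ lies in one leg, and $A_1$
meets this leg in a segment $A_1'$ which contains $0$ and intersects $A_2$.
Apply Lemma~\ref{lem:crooked} to $A_1'$ and $A_2$. If $\Theta(A_2)$ lies in the
$\eta'$-neighborhood of $\Theta(A_1')$, we are done. Otherwise $\Theta(A_1')$
lies in the $\eta'$-neighborhood of $\Theta(A_2)$, so $\min\Theta(A_2)<\eta'$.
Since $\Theta(A_1)$ starts at $0$, the claim follows by comparing the right
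endpoints of the two intervals.

By the claim and \eqref{eq:near}, one of the continua
$\widehat\psi(A_1),\widehat\psi(A_2)$ lies in the open $7\eps$-neighborhood of
the other. Thus $X_\psi\in\UU_{7\eps}$.
\end{proof}

The next lemma inserts all possible behaviors, but only rarely.

\begin{lemma}\label{lem:sparse}
Let $\delta>0$ and let $(Y,T)$ be an aperiodic zero-dimensional system. There are
integers $m,M\ge1$ and a $\delta$-equivariant map $\beta\colon Y\to C$ such that:
\begin{enumerate}
\item for all $c_1,c_2\in C$ there is $y\in Y$ with $\|\beta(y)-c_1\|<\delta$ and
$\|\beta(T^my)-c_2\|<\delta$;
\item for every $y\in Y$, fewer than $\delta M$ of the points $\beta(T^ty)$,
$0\le t<M$, are different from $0$.
\end{enumerate}
If $Y=K$, there is moreover a $\delta$-fold $b$ such that $b(x/3)=\beta(x)$ for
$x\in K$ and:
\begin{enumerate}
\setcounter{enumi}{2}
\item for every $c\in C$, fewer than $\delta M$ of the points $b(T^tc)$,
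$0\le t<M$, lie outside $K\cup\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $L>1/\delta$ and put $m:=2L+1$. To $c\in C$ associate the list
$\bigl((1-|t|/L)\,T^tc\bigr)_{-L\le t\le L}$, which begins and ends with $0$.
Take a finite set $F\subseteq C$ whose open $\delta$-neighborhood contains $C$.
For every pair $(c_1,c_2)\in F^2$ write the list of $c_1$ followed by that of
$c_2$, and concatenate over all pairs. We get a list $w_0,\dots,w_{q-1}$ which
begins and ends with $0$ and satisfies $\|Tw_j-w_{j+1}\|<\delta$.

Choose $M>\max(q,2q/\delta)$, and let $B\subseteq Y$ be given by
Lemma~\ref{lem:marker}. Put $\beta(T^jy):=w_j$ for $y\in B$ and $0\le j<q$, and
$\beta:=0$ elsewhere. This map is $\delta$-equivariant and satisfies (i). The
visits of an orbit to $B$ cut $\Z$ into intervals, and $M$ consecutive times meet
at most two of them. This gives (ii).

Now let $Y=K$. Put $\rho(x):=\min\{|t|\mid T^tx\in B\}$. This function is locally
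constant, $\rho<M$, and $|\rho(Tx)-\rho(x)|\le1$. For $0\le r\le M+L$, let
$s_r(x)$ be the point of $[0,1]$ closest to $(r-\rho(x))/L$. The maps
$x\mapsto s_r(x)x$ are $\delta$-equivariant and join the zero map to the
inclusion. For fixed $r$, we have $0<s_r<1$ at most $2L<q$ times between two
consecutive visits to $B$.

Let $b$ be given by the following homotopy, in three parts of equal duration. It
runs through the maps $s\beta$ from $s=0$ to $s=1$, then back to $s=0$, and then
through the maps $x\mapsto s_r(x)x$. The counting used for (ii) gives (iii).
\end{proof}

\begin{lemma}\label{lem:denseW}
Let $\ph\in\FF(K,\iota)$ and $\eps>0$. There is $\psi\in\FF(K,\iota)$ such that
$d_H(X_\psi,X_\ph)\le\eps$ and $X_\psi\in\WW_{3\eps}\cap\MM_{2\eps}(\Lambda)$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:stable} and $m,M,b$ from Lemma~\ref{lem:sparse}
with $Y=K$. Put $\psi:=\ph\circ b$, so that $d_H(X_\psi,X_\ph)\le\eps$.

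Let $z_1,z_2\in X_\psi$. There are $c_1,c_2\in C$ with
$d(z_i,\widehat\ph(c_i))<\eps$. By Lemma~\ref{lem:sparse}(i) there is $x\in K$
such that $b(x/3)$ and $b(T^m(x/3))$ are within $\delta$ of $c_1$ and $c_2$
respectively. Then $y:=\widehat\psi(x/3)$ satisfies $d(y,z_1)<3\eps$ and
$d(\sigma^my,z_2)<3\eps$. Since $m$ does not depend on $z_1,z_2$, we get
$X_\psi\in\WW_{3\eps}$.

For $c\in C$, the point $\sigma^t\widehat\psi(c)$ is within $\eps$ of
$\widehat\ph(b(T^tc))$, and the latter belongs to $\Lambda$ when
$b(T^tc)\in K\cup\{0\}$. As $\delta<\eps$ and $\Omega$ has diameter less than
$1$, Lemma~\ref{lem:sparse}(iii) gives $X_\psi\in\MM_{2\eps}(\Lambda)$.
\end{proof}

We can now prove Theorem~\ref{theo:measures}, in the following more precise form.

\begin{proposition}\label{P:generic}
For $X$ in a dense subset of $\XX(K,\iota)$, the continuum $X$ is a pseudo-arc,
$\sigma|_X$ is weakly mixing, and every invariant measure of $\sigma|_X$ is
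carried by $\widehat\iota(K)\cup\{o\}$. For such $X$, the only periodic point is
$o$, and $h(\sigma|_X)=h(T)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:open}, \ref{lem:denseU} and~\ref{lem:denseW}, the sets
$\UU_{1/j}$, $\WW_{1/j}$ and $\MM_{1/j}(\Lambda)$, $j\ge1$, meet $\XX(K,\iota)$
in dense open subsets. By Baire's theorem their intersection is dense, and
Lemma~\ref{lem:open} gives the first assertion. A periodic orbit carries an
invariant measure, so it lies in $\Lambda$ and must be $\{o\}$. The value of the
entropy follows from the variational principle.
\end{proof}

To pass from weak mixing to mixing, we add denser and denser copies of a mixing
system of entropy zero. For convenience we repeat the statement.

\medskip\noindent\textbf{Theorem~\ref{theo:mixing}.}
Let $(K,T)$ be an aperiodic zero-dimensional system. There is a mixing
homeomorphism $H$ of the pseudo-arc which has exactly one periodic point, has a
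subsystem conjugate to $(K,T)$, and satisfies $h(H)=h(T)$. In particular, every
$h_0\in[0,\infty]$ is the entropy of a mixing homeomorphism of the pseudo-arc.

\begin{proof}
Fix a mixing aperiodic subshift $Y$ of entropy zero. For instance, there are
primitive substitutions whose subshifts are infinite and mixing~\cite{DK}. Let
$Y_1,Y_2,\dots$ be copies of $Y$, and let $K_j$ be the disjoint union of $K$ and
$Y_1,\dots,Y_j$, with $K_0:=K$. Each $K_j$ is aperiodic and zero-dimensional, and
has entropy $h(T)$.

Choose finite open covers $\mathcal A_j$ of $\Omega$ whose meshes tend to $0$.
Let $\mathcal G_j$ be the set of $X\in\UU_{1/j}$ such that:
\begin{itemize}
\item $\sigma^tz\ne z$ whenever $1\le t\le j$, $z\in X$ and $d(z,o)\ge1/j$;
\item the entropy of $\sigma|_X$ with respect to $\mathcal A_j$ is less than
$h(T)+1/j$.
\end{itemize}
The first condition is open in $\JJ$ by compactness. For the second, recall that
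this entropy equals $\inf_n\frac1n\log N_n(X)$, where $N_n(X)$ is the least
number of members of $\bigvee_{t<n}\sigma^{-t}\mathcal A_j$ which cover $X$.
Members which cover $X$ also cover all nearby continua. So $\mathcal G_j$ is
open.

We construct markings $\iota_j$ of $K_j$, each extending the previous one, and
decreasing closed balls $\BB_j\subseteq\JJ$ with centers
$X_j\in\XX(K_j,\iota_j)$. For $j\ge1$ the ball $\BB_j$ will have positive radius
at most $1/j$, and
\begin{equation}\label{eq:ball}
X\in\mathcal G_j\quad\text{and}\quad
d_H\bigl(X,\widehat{\iota_j}(Y_j)\bigr)<1/j\qquad\text{for all }X\in\BB_j .
\end{equation}
Start with any marking $\iota_0$, any $X_0\in\XX(K_0,\iota_0)$, and the ball
$\BB_0$ of radius $1$.

Suppose that step $j-1$ is done, and let $C$ be the cone over $K_{j-1}$. Choose
$\ph\in\FF(K_{j-1},\iota_{j-1})$ with $X_\ph$ in the interior of $\BB_{j-1}$. Let
$\eps>0$ be small. Take $\delta$ from Lemma~\ref{lem:stable} and
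$\beta\colon Y_j\to C$ from Lemma~\ref{lem:sparse}. Extend $\ph$ to a map $\ph'$
on the cone over $K_j$ as follows. For $y\in Y_j$, the point $\ph'(sy)$ is
$\ph(s\beta(y))$, with $s$ and $s\chi(y)$ put in two $\eps$-spare coordinates of
$\ph$. Then $\iota_j:=\ph'|_{K_j}$ is a marking which extends $\iota_{j-1}$, and
$\ph'\in\FF(K_j,\iota_j)$.

By Lemma~\ref{lem:stable}(ii), $\widehat{\ph'}(sy)$ is within $2\eps$ of
$\widehat\ph(s\beta(y))$. Hence $d_H(X_{\ph'},X_\ph)\le2\eps$ and, by
Lemma~\ref{lem:sparse}(i), $d_H(\widehat{\iota_j}(Y_j),X_\ph)\le3\eps$. So, if
$\eps$ is small enough, $X_{\ph'}$ belongs to the open set
$$
\mathcal O:=\bigl\{X\in\operatorname{Int}\BB_{j-1}\bigm|
d_H(X,\widehat{\iota_j}(Y_j))<1/j\bigr\}.
$$
Thus $\mathcal O$ meets $\XX(K_j,\iota_j)$, and we may take $X_j\in\mathcal O$
with the properties of Proposition~\ref{P:generic}. These properties imply that
$X_j\in\mathcal G_j$. Let $\BB_j$ be a small closed ball around $X_j$ contained
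in $\mathcal O\cap\mathcal G_j$. This ends the induction.

Let $X:=\lim X_j$ and $H:=\sigma|_X$. Then $X$ belongs to every $\BB_j$. It also
contains every $\widehat{\iota_j}(K_j)$, because $X_i$ does for all $i\ge j$. By
\eqref{eq:ball}, $X$ is a pseudo-arc, $o$ is the only periodic point of $H$, and
$h(H)\le h(T)$. The reverse inequality holds because $X$ contains a copy of
$(K,T)$.

Let $U,V$ be nonempty open subsets of $X$. By \eqref{eq:ball}, both meet
$\widehat{\iota_j}(Y_j)$ when $j$ is large. This subsystem is mixing, so $H^n(U)$
meets $V$ for all large $n$. Hence $H$ is mixing.

Finally, by the Jewett-Krieger theorem, minimal homeomorphisms of the Cantor set
take all entropies in $[0,\infty]$, and they are aperiodic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The whole pseudo-arc can be a scrambled set}\label{S:scrambled}

Here we take for $K$ the model of a solenoid, the dyadic odometer, and we no
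longer hold a copy of $K$ in place.

\medskip\noindent\textbf{Theorem~\ref{theo:scrambled}.}
The pseudo-arc admits a weakly mixing, uniquely ergodic homeomorphism for which
every pair of distinct points is scrambled.

\begin{proof}
Let $(K,T)$ be the dyadic odometer. Let $\XX$ be the closure in $\JJ$ of the set
of all $X_\ph$, where $\ph\colon C\to Q$ is finite and $\ph(0)=0$. Putting $s$
and $s\chi(x)$ in two spare coordinates makes $\ph|_K$ a marking. So the union of
the sets $\XX(K,\iota)$, over all markings $\iota$, is dense in $\XX$. Therefore
the non-degenerate continua form a dense open subset of $\XX$. By
Lemmas~\ref{lem:denseU} and~\ref{lem:denseW}, so do $\UU_\eps\cap\XX$ and
$\WW_\eps\cap\XX$ for every $\eps>0$.

Next we show that the sets $\MM_\eps(\{o\})\cap\XX$ are dense. Given $\ph$ and
$\eps$, take $\delta$ from Lemma~\ref{lem:stable} and $\beta\colon K\to C$ from
Lemma~\ref{lem:sparse}. Put $\psi(sx):=\ph(s\beta(x))$. The map
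$sx\mapsto s\beta(x)$ is $\delta$-equivariant, and its image comes within
$\delta$ of every point of $C$. So $d_H(X_\psi,X_\ph)\le2\eps$. By
Lemma~\ref{lem:sparse}(ii), $X_\psi\in\MM_{2\eps}(\{o\})$.

Finally, let $\mathcal R_\eps$ be the set of $X\in\JJ$ for which there is
$n>1/\eps$ such that $d(\sigma^nz,z)<\eps$ for all $z\in X$. This set is open. It
contains every $X_\ph$, because $T^{2^j}$ tends uniformly to the identity of $C$.

By Baire's theorem, some non-degenerate $X\in\XX$ belongs to $\UU_\eps$,
$\WW_\eps$, $\MM_\eps(\{o\})$ and $\mathcal R_\eps$ for all $\eps>0$. By
Lemma~\ref{lem:open}, $X$ is a pseudo-arc, $\sigma|_X$ is weakly mixing, and the
Dirac measure at $o$ is its only invariant measure.

Let $z\ne z'$ be points of $X$. By unique ergodicity, each of them visits any
neighborhood of $o$ along a set of times of density one. Hence
$\liminf_{n\to+\infty}d(\sigma^nz,\sigma^nz')=0$. Since $X$ lies in every
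$\mathcal R_\eps$, we also have
$\limsup_{n\to+\infty}d(\sigma^nz,\sigma^nz')\ge d(z,z')>0$. So $(z,z')$ is
scrambled.
\end{proof}

\end{document}
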